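\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vf}{\vc{F}}
\newcommand{\vS}{\vc{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\int_{\Omega_T}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Mixtures: a short proof of sequential stability\\ of variational entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short, self-contained proof of Zatorska's theorem on the sequential stability of weak variational entropy solutions for a heat conducting, reacting mixture of $n$ compressible gases. The main observation is that the entropy density has an integrable gradient, as do the partial densities and the momentum. One application of Rellich's theorem then gives pointwise convergence of all the unknowns, and one majorant controls all the nonlinear terms. No compensated compactness is needed.

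\section{Introduction}

We consider a viscous mixture of $n$ reacting gases in the periodic box $\Omega=\mathbb{T}^3$, on a time interval $(0,T)$ of any finite length. In $\Omega_T=(0,T)\times\Omega$ its motion is governed by
\begin{equation}\label{sys}
\begin{aligned}
&\pt\vr+\Div(\vr\vu)=0,\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\vS+\nabla\pi=\vc{0},\\
&\pt(\vr E)+\Div(\vr E\vu+\pi\vu+\vc{Q}-\vS\vu)=0,\\
&\pt\vr_k+\Div(\vr_k\vu+\vf_k)=\vr\vt\omega_k,\qquad k=1,\dots,n.
\end{aligned}
\end{equation}
The unknowns are the partial densities $\vr_k$, the velocity $\vu$ and the temperature $\vt$. We write $\vr=\sum_k\vr_k$ for the total density, $Y_k=\vr_k/\vr$ for the mass fractions and $E=\frac12|\vu|^2+e$ for the specific total energy. The internal energy $e$, the pressure $\pi$, the stress $\vS$, the heat flux $\vc{Q}$, the diffusion fluxes $\vf_k$ and the production rates $\omega_k$ are described in Section~\ref{s:const}.

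Global solutions close to equilibrium were obtained by Giovangigli \cite{G}. Feireisl, Petzeltov\'a and Trivisa \cite{FPT} treated large data, with Fick's law and a pressure independent of the composition. They used variational entropy solutions, for which an entropy inequality and the conservation of total energy take the place of the local energy balance, see \cite{FN}.

When diffusion is driven by the partial pressures, the fluxes $\vf_k$ contain the gradient of the total density. This gradient can be estimated for the density-dependent viscosities of Bresch and Desjardins \cite{BD}, who also introduced a singular cold pressure to exclude vacuum. The barotropic problem without cold pressure was studied by Mellet and Vasseur \cite{MV}. Zatorska carried these methods over to isothermal binary mixtures \cite{Z1}, and then proved sequential stability for the full system \eqref{sys} in \cite{Z}. Later results concern other constitutive laws. Mucha, Pokorn\'y and Zatorska \cite{MPZ} construct weak solutions with a radiation pressure and stronger growth conditions. Bul\'\i\v{c}ek, J\"ungel, Pokorn\'y and Zamponi \cite{BJPZ} prove stability for temperature-dependent viscosities and a different free energy, by the div-curl lemma and the effective viscous flux identity.

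In this paper we reprove the theorem of \cite{Z}. The original proof has a separate compactness argument for each unknown. The convergence of $\vr$ is taken from \cite{Z1}, and that of $\vr_k$ comes from the Arzel\`a--Ascoli and Aubin--Lions theorems. The temperature is handled by a compensated compactness lemma of Lions and a convexity argument, and the convective term by weak continuity of the momentum in time. The nonlinear terms are then estimated and identified one at a time. We replace all this by three observations.
\begin{enumerate}
\item With $s$ the specific entropy, the whole vector $W=(\vr_1,\dots,\vr_n,\vr\vu,\vr s)$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$. Since it solves a system of balance laws, it is compact in $L^1(\Omega_T)$. The velocity and the temperature are explicit continuous functions of $W$ away from vacuum, so they converge almost everywhere.
\item $W$, $\nabla W$ and all the fluxes are bounded pointwise by a multiple of $M+\sqrt{M\cD}$, where $\cD$ is an integrable dissipation and $M$ is one explicit function. A single interpolation shows that $M$ is bounded in $L^p(\Omega_T)$ for some $p>1$.
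\item The fluxes, and a vector whose square is the non-chemical part of the entropy production, are affine in the gradient of $(\sqrt{\vr_k},\vu,\log\vt)$. Their limits are therefore identified all at once.
\end{enumerate}

The first observation is known for the density and the momentum, see \cite{MV}; the point is that it extends to $\vr s$. The underlying balance laws are those used in \cite{Z}, namely energy, entropy and the Bresch--Desjardins identity, which we derive in the two-velocity form of \cite{BDZ}. The device of recovering the gradient of the molecular pressure by weighting the diffusion fluxes with the molar masses is also taken from \cite{Z}. None of these results is quoted in the proof, which relies only on textbook analysis.

Section~\ref{s:const} lists the hypotheses, and Section~\ref{s:weak} contains the definition of a solution and the theorem. The estimates are proved in Section~\ref{s:est}, and the limit is taken in Section~\ref{s:lim}.

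\section{Constitutive relations and main hypotheses}\label{s:const}

The hypotheses are those of \cite{Z}. We write $f\lesssim g$ if $f\le cg$, and $f\simeq g$ if also $g\lesssim f$. The positive constant $c$ may change from line to line. It depends only on $T$, the constitutive relations and uniform bounds for the data. We abbreviate $L^p(0,T;L^q(\Omega))$ to $L^pL^q$.

\medskip
\noindent{\bf Thermal equation of state.} With molar masses $m_k>0$, specific heat $c_v>0$ and constant formation energies $e_k^{st}$, we set
$$\pi=\pi_c(\vr)+\pi_m,\qquad \pi_m=\sum_kp_k,\qquad p_k=\frac{\vt\vr_k}{m_k},\qquad e=\sum_kY_ke_k^{st}+c_v\vt+e_c(\vr).$$
The cold pressure $\pi_c$ is continuous on $(0,\infty)$, $\vr^2e_c'=\pi_c$, and
$$\pi_c'(\vr)=c_1\vr^{-\gamma^--1}\ \ (\vr\le1),\qquad \pi_c'(\vr)=c_2\vr^{\gamma^+-1}\ \ (\vr>1),$$
where $c_1,c_2>0$ and $\gamma^\pm>1$. Put $P=\vr^{\gamma^+}+\vr^{-\gamma^-}$, so that $P\ge\max\{\vr,1/\vr\}\ge1$. Since $(\vr e_c)''=\pi_c'/\vr$, we have
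\begin{equation}\label{cold}
\vr\pi_c'\simeq P,\qquad |\pi_c|+|\vr e_c|\lesssim P,\qquad \vr e_c\ge P/c-c.
\end{equation}
The entropy is $s=\sum_kY_ks_k$. The entropies, enthalpies and Gibbs functions of the species are
$$s_k=s_k^{st}+c_v\log\vt-\frac1{m_k}\log\frac{\vr_k}{m_k},\qquad h_k=e_k^{st}+\Big(c_v+\frac1{m_k}\Big)\vt,\qquad g_k=h_k-\vt s_k,$$
with constants $s_k^{st}$. Thus
\begin{equation}\label{rs}
\vr s=c_v\vr\log\vt+\sum_k\eta_k(\vr_k),\qquad \eta_k(y)=s_k^{st}y-\frac y{m_k}\log\frac y{m_k}.
\end{equation}

\noindent{\bf The stress tensor.} We take $\vS=2\mu\vc{D}+\nu\Div\vu\,\mathbb{I}$, where $\vc{D}$ is the symmetric part of $\nabla\vu$. The functions $\mu(\vr),\nu(\vr)\in C^1(0,\infty)$ satisfy $\nu=2\vr\mu'-2\mu$ and
$$\mu'\simeq1,\qquad \mu(0)\ge0,\qquad |\nu'|\lesssim\mu',\qquad 2\mu+3\nu\simeq\mu.$$
Then $\mu\in C^2(0,\infty)$. Moreover $6\vr\mu'-4\mu=2\mu+3\nu\ge0$ forces $\mu(0)=0$, whence
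\begin{equation}\label{visc}
\mu\simeq2\mu+3\nu\simeq\vr,\qquad|\nu|\lesssim\vr.
\end{equation}

\noindent{\bf The species diffusion fluxes.} Let $C_0(\vr,\vt)\simeq\vr(1+\vt)$ be of class $C^1$, and
$$\vf_k=-C_0\sum_l(\delta_{kl}-Y_k)\vc{d}_l,\qquad \vc{d}_l=\nabla\frac{p_l}{\pi_m}+\Big(\frac{p_l}{\pi_m}-Y_l\Big)\nabla\log\pi_m .$$
As $\pi_m\vc{d}_l=\nabla p_l-Y_l\nabla\pi_m$ and $\sum_l\vc{d}_l=\vc{0}$, we get $\vf_k=-C_0\vc{d}_k$ and $\sum_k\vf_k=\vc{0}$. Introduce
$$\vc{b}_k=\frac{2\nabla\sqrt{\vr_k}+\sqrt{\vr_k}\,\nabla\log\vt}{m_k},\qquad
\vc{z}_k=\vc{b}_k-\sqrt{Y_k}\sum_l\sqrt{Y_l}\,\vc{b}_l,\qquad a=\frac{C_0\vt}{\pi_m}\simeq1+\vt.$$
Then $\nabla p_k=\vt\sqrt{\vr_k}\,\vc{b}_k$, and so
\begin{equation}\label{Fz}
\nabla p_k-Y_k\nabla\pi_m=\vt\sqrt{\vr_k}\,\vc{z}_k,\qquad \vf_k=-a\sqrt{\vr_k}\,\vc{z}_k.
\end{equation}
Note that $\vc{z}=(\vc{z}_k)_k$ is the projection of $(\vc{b}_k)_k$ orthogonal to the unit vector $(\sqrt{Y_k})_k$. In particular $\sum_k\vc{z}_k\cdot\vc{b}_k=|\vc{z}|^2$.

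\medskip
\noindent{\bf The heat flux.} It is $\vc{Q}=\sum_kh_k\vf_k-\kappa\nabla\vt$, where $\kappa(\vr,\vt)\simeq(1+\vr)(1+\vt^\alpha)$ is of class $C^1$ and $\alpha\ge2$.

\medskip
\noindent{\bf The species production rates.} The functions $\omega_k(Y)$ are bounded and continuous, and
\begin{equation}\label{om}
\sum_k\omega_k=0,\qquad \omega_k\ge0\ \mbox{ if }Y_k=0,\qquad r:=-\vr\sum_kg_k\omega_k\ge0.
\end{equation}
At $\vr_k=0$ we have $g_k=-\infty$, and we put $g_k\omega_k=0$ if $\omega_k=0$; thus $r\in[0,\infty]$. If $\omega_k$ is also defined for $Y_k<0$, the sign condition is meant to hold there too, as in \cite{Z}.

\medskip
\noindent{\bf The entropy flux and the entropy production.} These are
\begin{align*}
\vc{q}&=\frac{\vc{Q}}\vt-\sum_k\frac{g_k}\vt\vf_k=\sum_ks_k\vf_k-\kappa\nabla\log\vt,\\
\sigma&=\frac{\vS:\nabla\vu}\vt-\frac{\vc{Q}\cdot\nabla\vt}{\vt^2}-\sum_k\vf_k\cdot\nabla\frac{g_k}\vt+r\\
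&=\frac{\vS:\nabla\vu}\vt+\kappa|\nabla\log\vt|^2-\sum_k\frac{\vf_k}{m_k}\cdot\nabla\log p_k+r.
\end{align*}
By \eqref{Fz}, $-\sum_k\vf_k\cdot\nabla\log p_k/m_k=a\sum_k\vc{z}_k\cdot\vc{b}_k=a|\vc{z}|^2$. Hence $\sigma=|G|^2+r$, with
\begin{equation}\label{G}
G=\bigg(\sqrt{\frac{2\mu}\vt}\Big(\vc{D}-\frac{\Div\vu}3\,\mathbb{I}\Big),\ \sqrt{\frac{2\mu+3\nu}{3\vt}}\Div\vu,\ \sqrt\kappa\,\nabla\log\vt,\ \sqrt a\,\vc{z}\bigg).
\end{equation}
Both $G$ and $s_k\vf_k=-a(\sqrt{\vr_k}s_k)\vc{z}_k$ remain meaningful at $\vr_k=0$, where $\sqrt{\vr_k}s_k$ extends continuously by zero.

\medskip
\noindent{\bf Initial data.} We prescribe $\vr_k^0\ge0$ with $\vr^0=\sum_k\vr_k^0\in L^1(\Omega)$, a momentum $(\vr\vu)^0$ vanishing on $\{\vr^0=0\}$, and an a.e.\ positive temperature $\vt^0\in W^{1,\infty}(\Omega)$. The corresponding entropy $(\vr s)^0$ and total energy $(\vr E)^0$ are integrable, and
\begin{equation}\label{init}
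\iO\frac{|\nabla\mu(\vr^0)|^2}{\vr^0}<\infty.
\end{equation}

\section{Weak formulation and main result}\label{s:weak}

We collect the balanced quantities, their fluxes and the variables to be differentiated in
\begin{gather*}
W=\big((\vr_k)_k,\ \vr\vu,\ \vr s\big),\qquad
J=\big((\vr_k\vu+\vf_k)_k,\ \vr\vu\otimes\vu+\pi\mathbb{I}-\vS,\ \vr s\vu+\vc{q}\big),\\
V=\big((\sqrt{\vr_k})_k,\ \vu,\ \log\vt\big).
\end{gather*}
States with $\vr_k\ge0$, $\vr>0$, $\vt>0$ correspond to $V\in\mathcal{O}=([0,\infty)^n\setminus\{0\})\times\R^3\times\R$. Let $r_*\ge0$ be the lower semicontinuous envelope of $r$ on $\mathcal{O}$.

\begin{Definition}\label{def}
We call $\{\vr,\vu,\vt,\vr_1,\dots,\vr_n\}$ a weak variational entropy solution of \eqref{sys} if $V\in L^1(0,T;W^{1,1}(\Omega))$ takes values in $\mathcal{O}$ a.e., the functions $W$, $J$, $\vr\vt$, $\vr E$ are integrable, and the following holds.

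1. There is a finite measure $\Sigma\ge|G|^2+r_*$ on $[0,T]\times\Omega$ such that, with $R=((\vr\vt\omega_k)_k,\vc{0},\Sigma)$,
\begin{equation}\label{weak}
\iO W^0\phi(0)+\iT\big(W\pt\phi+J\nabla\phi\big)+\langle R,\phi\rangle=0
\end{equation}
for every smooth scalar function $\phi$ with $\phi(T,\cdot)=0$.

2. For every smooth $\psi(t)$ with $\psi(T)=0$,
\begin{equation}\label{weakE}
\psi(0)\iO(\vr E)^0+\iT\vr E\,\psi'=0.
\end{equation}
\end{Definition}

The components of \eqref{weak} are the species, momentum and entropy balances. The first $n$ of them add up to the continuity equation.

\begin{Theorem}[Zatorska \cite{Z}]\label{main}
Assume the hypotheses of Section~\ref{s:const}. Let $\{\vr_N,\vu_N,\vt_N,\vr_{k,N}\}$ be smooth solutions of \eqref{sys} on $[0,T]\times\Omega$ whose initial data satisfy $\inf\vr_N^0>0$, $\inf\vt_N^0>0$ and, uniformly in $N$, \eqref{init}. Suppose that
$$W_N^0\to W^0,\qquad(\vr E)_N^0\to(\vr E)^0\qquad\mbox{in }L^1(\Omega).$$
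Then a subsequence converges a.e.\ in $\Omega_T$ to a weak variational entropy solution with data $W^0$, $(\vr E)^0$. Moreover, $W_N\to W$ in $L^1(\Omega_T)$ and $V_N\rightharpoonup V$ weakly in $L^{p_0}(0,T;W^{1,p_0}(\Omega))$, where $p_0=2\gamma^-/(\gamma^-+1)>1$.
\end{Theorem}

\begin{Remark}
Three points in the arXiv version of \cite{Z} need to be read correctly.

(i) Condition \eqref{init} is automatic for each smooth positive $\vr^0_N$. It is used in \cite{Z} as a bound uniform in $N$, and we have stated it that way.

(ii) The definition there has two misprints: the signs of the terms with $\vf_k$ and $\omega_k$ in the weak species equation, and an extra factor $1/m_k$ in the lower bound for the entropy production. Definition~\ref{def} uses the expressions that follow from \eqref{sys}.

(iii) That lower bound is defined only where all $\vr_k>0$, since it contains $g_k$. On this set $r_*=r$, so $|G|^2+r_*$ is exactly $\sigma$. If the $\omega_k$ are H\"older continuous with exponent $\beta$, then $\omega_k\ge-cY_k^\beta$ and $r_*=r$ everywhere.

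The paper \cite{Z} ends with a further lemma, on the trace of $\vr s$ at $t=0$ for an arbitrary weak solution. It is not part of the theorem and we do not discuss it.
\end{Remark}

\section{A priori estimates}\label{s:est}

In this section we consider one of the smooth solutions of Theorem~\ref{main} and omit the index $N$. The word ``bounded'' means bounded uniformly in $N$, except in the first subsection.

\subsection{The maximum principle and the entropy equation}

\begin{Lemma}\label{L:smooth}
We have $\vr>0$, $\vt>0$ and $\vr_k\ge0$. Furthermore, $\sigma$ is integrable and
\begin{equation}\label{bal}
\pt W+\Div J=R:=\big((\vr\vt\omega_k)_k,\vc{0},\sigma\big).
\end{equation}
\end{Lemma}

\begin{proof}
The density stays positive along characteristics. The fluxes contain $\log\pi_m$, so $\pi_m>0$ for a classical solution; hence $\vt$ has no zeros and keeps its initial sign. The $k$-th species equation has the form
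\begin{equation}\label{par}
\pt\vr_k+\Div\Big(\vr_k\vc{c}_k-\frac a{m_k}\nabla\vr_k\Big)=\vr\vt\omega_k,
\end{equation}
with $a>0$ and $\vc{c}_k$ of class $C^1$. Testing it with $\min\{\vr_k,0\}$ and using the sign of $\omega_k$ and Gronwall's lemma gives $\vr_k\ge0$.

Only the last component of \eqref{bal} needs proof. Removing the kinetic, cold and formation energies from the energy equation leaves
$$c_v\vr(\pt+\vu\cdot\nabla)\vt+\Div\Big(\vt\sum_k\frac{\vf_k}{m_k}-\kappa\nabla\vt\Big)=\vS:\nabla\vu-\pi_m\Div\vu-\vr\vt\sum_ke_k^{st}\omega_k.$$
For $\eta=\eta_k(\vr_k)$ the species equations give
$$\pt\eta+\Div(\eta\vu+\eta'\vf_k)=(\eta-\vr_k\eta')\Div\vu+\eta''\vf_k\cdot\nabla\vr_k+\vr\vt\omega_k\eta'.$$
Here $\eta-\vr_k\eta'=\vr_k/m_k$, $\eta'=s_k-c_v\log\vt-1/m_k$ and $\eta''=-1/(m_k\vr_k)$. Divide the first identity by $\vt$ and add the others. The terms with $\Div\vu$ cancel, and since $\sum_k\vf_k=\vc{0}$ and $\sum_k\omega_k=0$, the result is $\pt(\vr s)+\Div(\vr s\vu+\vc{q})=\sigma$.

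If some $\vr_k$ has zeros, we take $\eta=\eta_k(\vr_k+\delta)$ and let $\delta\to0$. To justify this, apply Taylor's formula to the nonnegative smooth function $\vr_k$. It gives
$$|\nabla\vr_k|\le c_N\sqrt{\vr_k},\qquad -\Delta\vr_k\le c_N\sqrt{\vr_k},\qquad\mbox{and locally in time}\quad|\pt\vr_k|\le c_N\sqrt{\vr_k}.$$
(For the second bound, optimize $h$ in $0\le\vr_k(x+h\vc{e}_i)+\vr_k(x-h\vc{e}_i)\le2\vr_k+h^2\partial_i^2\vr_k+c_Nh^4$.) Thus $|\vf_k|\le c_N\sqrt{\vr_k}$ and, by \eqref{par}, $\omega_k\le c_N\sqrt{\vr_k}$ locally in time. So each $\omega_k\log\vr_k$ is locally bounded from below, and then also from above because $r\ge0$. Dominated convergence now applies to every term. Finally, $\sigma\ge0$ and $\vr s$ is continuous on $[0,T]\times\Omega$, so integrating the equation shows that $\sigma\in L^1(\Omega_T)$.
\end{proof}

\subsection{The energy-entropy estimates}

The majorant announced in the introduction is
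$$M=(1+\vr)^{3/2}\Theta^2+P+\vr|\vu|^2,\qquad\mbox{where}\quad\Theta=1+\vt^{\alpha/2}+|\log\vt|\ge\vt.$$

\begin{Lemma}\label{L:ent}
With $\ep=1/(2\alpha+4)$,
$$\sup_{t\in[0,T]}\iO\big(\vr|\vu|^2+P+|\vu|+M^\ep\big)+\iT\sigma+\|\Theta\|_{L^2L^6}\lesssim1.$$
\end{Lemma}

\begin{proof}
As in \cite{FN}, we subtract the entropy balance from the energy balance:
$$\iO\vr(E-s)(t)+\int_0^t\!\!\iO\sigma=\iO\big((\vr E)_N^0-(\vr s)_N^0\big)\le c.$$
By \eqref{rs},
$$\vr(E-s)=\tfrac12\vr|\vu|^2+\vr e_c+c_v\vr(\vt-\log\vt)+\sum_k\big(e_k^{st}\vr_k-\eta_k(\vr_k)\big).$$
The last sum is bounded from below, and $3(\vt-\log\vt)\ge\vt+|\log\vt|$. In view of \eqref{cold}, this bounds $\sigma$ in $L^1(\Omega_T)$, and bounds $P$ and $\vr f$ in $L^\infty L^1$, where $f=|\vu|^2+\vt+|\log\vt|$.

The cold pressure removes the weight $\vr$, since $2\sqrt f\le\vr f+1/\vr\le\vr f+P$. So $\sqrt{P+f}$ is bounded in $L^\infty L^1$. As $M\lesssim(P+f)^{\alpha+2}$, so are $|\vu|$ and $M^\ep$.

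Finally, $|\nabla\Theta|^2\lesssim\kappa|\nabla\log\vt|^2\le\sigma$. The spatial mean $\bar\Theta$ satisfies $\bar\Theta^{2\ep}\le|\Theta-\bar\Theta|^{2\ep}+M^\ep$ pointwise. Integrating this and using $\|\Theta-\bar\Theta\|_{L^6}\lesssim\|\nabla\Theta\|_{L^2}$, we obtain $\|\Theta\|_{L^6}\lesssim1+\|\nabla\Theta\|_{L^2}$ at every time.
\end{proof}

\subsection{The Bresch--Desjardins estimate}

The dissipation that we shall use is
$$\cD=\sigma+\vr|\nabla\vu|^2+\sum_k|\nabla\sqrt{\vr_k}|^2.$$

\begin{Lemma}\label{L:BD}
We have $\displaystyle\|\sqrt\vr\|_{L^\infty L^6}+\|P\|_{L^1L^3}+\iT\cD\lesssim1$.
\end{Lemma}

\begin{proof}
\emph{The molecular pressure.} Multiply the first identity in \eqref{Fz} by $m_k$ and sum over $k$. Since $\sum_km_kp_k=\vr\vt$, we get, with $\bar m=\sum_km_kY_k\simeq1$,
\begin{equation}\label{gradp}
\bar m\nabla\pi_m=\vt\sqrt\vr\,\big(2\nabla\sqrt\vr+\zeta\big),\qquad\zeta=\sqrt\vr\,\nabla\log\vt-\sum_km_k\sqrt{Y_k}\,\vc{z}_k.
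\end{equation}
By \eqref{G}, $(1+\vt)|\zeta|^2\lesssim\sigma$. Put $\vc{v}=2\nabla\mu/\vr=4\mu'\nabla\sqrt\vr/\sqrt\vr$. Completing the square in \eqref{gradp} gives $\bar m\,\vc{v}\cdot\nabla\pi_m\ge-\frac12\mu'\vt|\zeta|^2$. Also, $\vc{b}_k=\vc{z}_k+\sqrt{Y_k}\,\nabla\pi_m/(\vt\sqrt\vr)$. Hence
\begin{equation}\label{point}
\vc{v}\cdot\nabla\pi_m\ge-c\sigma,\qquad|\nabla\sqrt{\vr_k}|^2\lesssim\sigma+|\nabla\sqrt\vr|^2.
\end{equation}

\emph{The identity.} The continuity equation implies $\pt\mu+\Div(\mu\vu)+\frac\nu2\Div\vu=0$. Apply $2\partial_i$ and add the momentum equation. For $\vc{w}=\vu+\vc{v}$ this gives, with summation over $j$,
$$\pt(\vr w_i)+\partial_j(\vr w_iu_j)+\partial_i\pi=\partial_j\big(\mu(\partial_ju_i-\partial_iu_j)\big).$$
Test this equation with $\vc{w}$ and the momentum equation with $\vu$, and add. The matrix $\nabla\vc{v}$ is symmetric, and $\iO\vu\cdot\nabla\pi_c=\frac{d}{dt}\iO\vr e_c$. Therefore
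\begin{equation}\label{BD}
X'+\iO\big(2\mu|\nabla\vu|^2+\nu(\Div\vu)^2+\vc{v}\cdot\nabla\pi_c\big)=\iO\big(2\pi_m\Div\vu-\vc{v}\cdot\nabla\pi_m\big),
\end{equation}
where
$$X=c_*+\iO\Big(\frac\vr2\big(|\vu|^2+|\vc{w}|^2\big)+2\vr e_c\Big).$$
Since $\vr|\vc{v}|^2\simeq|\nabla\sqrt\vr|^2$, by \eqref{cold} we can fix the constant $c_*$ so that $X\gtrsim\|\sqrt\vr\|_{W^{1,2}}^2\gtrsim\|\vr\|_{L^3}$. Lemma~\ref{L:ent} and \eqref{init} give $X(0)\lesssim1$.

\emph{The estimate.} By \eqref{visc} and \eqref{cold},
\begin{gather*}
2\mu|\nabla\vu|^2+\nu(\Div\vu)^2=2\mu\Big|\nabla\vu-\frac{\Div\vu}3\,\mathbb{I}\Big|^2+\frac{2\mu+3\nu}3(\Div\vu)^2\gtrsim\vr|\nabla\vu|^2,\\
\vc{v}\cdot\nabla\pi_c\simeq P|\nabla\log\vr|^2\gtrsim|\nabla\sqrt P|^2.
\end{gather*}
On the right-hand side of \eqref{BD} we use \eqref{point}, the bound $\pi_m\lesssim\vr\vt$ and Young's inequality:
$$X'+\frac1c\iO\big(\vr|\nabla\vu|^2+|\nabla\sqrt P|^2\big)\le c\iO\big(\sigma+\vr\vt^2\big)\le c\iO\sigma+c\|\Theta\|_{L^6}^2X.$$
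By Lemma~\ref{L:ent} and Gronwall's lemma, $X$ is bounded, and so is the time integral of the second term on the left. The Sobolev embedding bounds $\sqrt P$ in $L^2L^6$, and \eqref{point} bounds $\nabla\sqrt{\vr_k}$ in $L^2(\Omega_T)$.
\end{proof}

\subsection{One majorant for all terms}

\begin{Lemma}\label{L:M}
The functions $W$, $\nabla W$, $J$, $\vr E$ and $\vr\vt\omega_k$ are bounded in $L^{p_1}(\Omega_T)$ for some $p_1>1$, and $V$ is bounded in $L^{p_0}(0,T;W^{1,p_0}(\Omega))$.
\end{Lemma}

\begin{proof}
We first prove the pointwise inequality
\begin{equation}\label{maj}
|W|+|\nabla W|+|J|+|\vr E|+|\vr\vt\omega_k|\lesssim M+\sqrt{M\cD}.
\end{equation}
Recall that $a\simeq1+\vt$. Since $(1+\vt)(1+\log^2\vt)\lesssim\Theta^2$ and $\vr_k\log^2\vr_k\lesssim(1+\vr)^{3/2}$, we have
$$a\vr_k(1+s_k^2)+\vr|\vu|^2+\kappa+|\pi|+|\vr E|\lesssim M.$$
This takes care of all the terms without derivatives. The remaining parts of $J$ satisfy
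$$(1+|s_k|)|\vf_k|\le(1+|s_k|)\sqrt{a\vr_k\sigma},\qquad|\kappa\nabla\log\vt|\le\sqrt{\kappa\sigma},\qquad|\vS|\lesssim\sqrt{\vr\cD}.$$
Finally, $|\nabla\vr_k|\le2\sqrt{\vr_k\cD}$, $\vr|\nabla\log\vt|\lesssim\sqrt{\vr\sigma}$, and
$$\nabla(\vr\vu)=\vr\nabla\vu+\sum_k\vu\otimes\nabla\vr_k,\qquad\nabla(\vr s)=c_v\vr\nabla\log\vt+\sum_k\Big(s_k-\frac1{m_k}\Big)\nabla\vr_k.$$
So $|\nabla W|\lesssim\sqrt{M\cD}$, and \eqref{maj} is proved.

Next we estimate $M$, using Lemmas~\ref{L:ent} and~\ref{L:BD}. Write $\gamma=\gamma^-$. The bound on $P$ in $L^1L^3$ controls $\vr^{-1/2}$ in $L^{2\gamma}L^{6\gamma}\subset L^2L^{6\gamma}$. Hence $\nabla\vu=\vr^{-1/2}\cdot\sqrt\vr\,\nabla\vu$ is bounded in $L^1L^{6\gamma/(3\gamma+1)}$. As $\vu$ is bounded in $L^\infty L^1$, the Sobolev embedding bounds it in $L^1L^{6\gamma/(\gamma+1)}$. Consequently
$$\vr|\vu|^2=\sqrt\vr\cdot\sqrt\vr|\vu|\cdot|\vu|\quad\mbox{is bounded in }L^1L^q,\qquad\frac1q=\frac16+\frac12+\frac{\gamma+1}{6\gamma}=\frac56+\frac1{6\gamma}.$$
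Here $1<q<6/5$, because $\gamma>1$. The product of $(1+\vr)^{3/2}\in L^\infty L^2$ and $\Theta^2\in L^1L^3$ is bounded in $L^1L^{6/5}$. Thus $M$ is bounded in $L^1L^q$. With $q'=q/(q-1)$ and $p=1+\ep/q'$, H\"older's inequality gives
$$\iT M^p\le\|M\|_{L^1L^q}\,\sup_t\Big(\iO M^\ep\Big)^{1/q'}\lesssim1.$$
Since $\cD$ is bounded in $L^1(\Omega_T)$, the right-hand side of \eqref{maj} is bounded in $L^{p_1}(\Omega_T)$ with $p_1=2p/(p+1)>1$.

As for $V$, the components $\sqrt{\vr_k}$ and $\log\vt$ are bounded in $L^2(0,T;W^{1,2}(\Omega))$. Both $\vu$ and $\nabla\vu$ are products of $\vr^{-1/2}$, bounded in $L^{2\gamma}(\Omega_T)$, with a function bounded in $L^2(\Omega_T)$. They are therefore bounded in $L^{p_0}(\Omega_T)$.
\end{proof}

\section{Passage to the limit}\label{s:lim}

We restore the index $N$ and pass to subsequences without relabelling them.

\subsection{Strong convergence of all the unknowns}

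\begin{Lemma}\label{L:comp}
There is a function $V$, with values in $\mathcal{O}$ a.e., such that $V_N\to V$ a.e.\ in $\Omega_T$ and weakly in $L^{p_0}(0,T;W^{1,p_0}(\Omega))$. Moreover, $W_N\to W=W(V)$ in $L^1(\Omega_T)$.
\end{Lemma}

\begin{proof}
We use the simplest case of the Aubin--Lions--Simon argument \cite{S}. Let $\chi_\delta$ be a standard mollifier in $x$. By Lemma~\ref{L:M},
$$\|W_N-W_N*\chi_\delta\|_{L^1(\Omega_T)}\le\delta\|\nabla W_N\|_{L^1(\Omega_T)}\lesssim\delta.$$
By \eqref{bal}, $\pt(W_N*\chi_\delta)=R_N*\chi_\delta-J_N*\nabla\chi_\delta$, and $R_N$, $J_N$ are bounded in $L^1(\Omega_T)$. For fixed $\delta$, the sequence $W_N*\chi_\delta$ is thus bounded in $W^{1,1}(\Omega_T)$, and precompact in $L^1(\Omega_T)$ by Rellich's theorem. It follows that $W_N$ is totally bounded in $L^1(\Omega_T)$. We may assume that it converges in $L^1(\Omega_T)$ and a.e.

In particular $\vr_{k,N}\to\vr_k\ge0$ and $\vr_N\to\vr=\sum_k\vr_k$ a.e. Since $1/\vr_N\le P_N$, Fatou's lemma gives $1/\vr\in L^1(\Omega_T)$, so $\vr>0$ a.e. Therefore
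$$\vu_N=\frac{\vr_N\vu_N}{\vr_N}\qquad\mbox{and}\qquad\log\vt_N=\frac{\vr_Ns_N-\sum_k\eta_k(\vr_{k,N})}{c_v\vr_N}$$
converge a.e.\ to finite limits. The weak convergence of $V_N$ follows from Lemma~\ref{L:M}.
\end{proof}

\subsection{Limit in the balance laws and in the entropy production}

\begin{Lemma}\label{L:aff}
Let $H=A(V)\nabla V+B(V)$, where $A$ and $B$ are continuous matrix-valued and vector-valued functions on $\mathcal{O}$. If $H_N=A(V_N)\nabla V_N+B(V_N)$ is bounded in $L^p(\Omega_T)$, $1<p<\infty$, then $H_N\rightharpoonup H$ weakly in $L^p(\Omega_T)$.
\end{Lemma}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure $A(V_N)$ and $B(V_N)$ converge uniformly to $A(V)$ and $B(V)$, and these limits are bounded. There $H_N\rightharpoonup H$ weakly in $L^1$, because $\nabla V_N\rightharpoonup\nabla V$. So every weak accumulation point of $H_N$ equals $H$ a.e.
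\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quantities $\vc{z}_k$, $\vS$ and $\nabla\log\vt$ are linear in $\nabla V$, with coefficients continuous on $\mathcal{O}$, and $\sqrt{\vr_k}s_k$ is continuous on $\mathcal{O}$. By \eqref{Fz} and \eqref{G}, the functions $J$, $G$, $\vr E$ and $\vr\vt\omega_k$ all have the form required in Lemma~\ref{L:aff}. They are bounded in the appropriate spaces by Lemmas~\ref{L:ent} and~\ref{L:M}. Hence
\begin{gather*}
J_N\rightharpoonup J,\quad\vr_NE_N\rightharpoonup\vr E,\quad\vr_N\vt_N\omega_k(Y_N)\rightharpoonup\vr\vt\omega_k(Y)\quad\mbox{in }L^{p_1}(\Omega_T),\\
G_N\rightharpoonup G\quad\mbox{in }L^2(\Omega_T).
\end{gather*}
The same lemma identifies $\nabla\vr_k=2\sqrt{\vr_k}\,\nabla\sqrt{\vr_k}$ and, since $|\nabla\vt_N|^2\lesssim\sigma_N$, also $\nabla\vt=\vt\nabla\log\vt$. So the different expressions for the fluxes in Section~\ref{s:const} agree for the limit as well.

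The nonnegative functions $\sigma_N$ are bounded in $L^1(\Omega_T)$, so we may assume that they converge weakly-$*$ to a finite nonnegative measure $\Sigma$ on $[0,T]\times\Omega$. Each smooth solution satisfies \eqref{weakE} and, by Lemma~\ref{L:smooth}, \eqref{weak} with $\sigma_N$ in place of $\Sigma$. Every term of these identities converges, including those with the initial data. Thus the limit satisfies \eqref{weak} and \eqref{weakE}.

Finally, let $\phi\ge0$ be continuous on $[0,T]\times\Omega$. Weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give
$$\langle\Sigma,\phi\rangle=\lim_{N\to\infty}\iT\big(|G_N|^2+r(V_N)\big)\phi\ \ge\ \iT\big(|G|^2+r_*(V)\big)\phi.$$
Hence $\Sigma\ge|G|^2+r_*$, and the limit is a solution in the sense of Definition~\ref{def}.
\end{proof}

\end{document}
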